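\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\vd}{\dot\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hm}{H_{\mathrm{mc}}}
\newcommand{\Lm}{L_{\mathrm{mc}}}

\begin{document}

\title{Unified field theory from Hamilton phase space geometry without an Ansatz -\\ The Einstein-Yang-Mills-Higgs system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point-particle Hamiltonian contains all fields to which the particle couples, which makes it a natural candidate for a unified field. Pfeifer and Relancio found a scalar field equation on the cotangent bundle that reduces to the Einstein-Maxwell equations once the Hamiltonian is assumed to be that of a charged particle. We remove both this assumption and the restriction to electromagnetism. For every compact gauge group, every scalar multiplet and every covariant Lagrangian for the metric, the gauge fields and the scalars, we construct a local action for a single function on phase space. We then solve its field equation among all Hamiltonians that are analytic in the momenta and charges and have a Lorentzian critical point in momentum space. The solutions are exactly the minimally coupled Hamiltonians whose coefficients obey the spacetime field equations. In particular, one scalar equation is equivalent to the Einstein-Yang-Mills-Higgs system with cosmological constant, which includes the bosonic sector of the standard model. We also show that an action all of whose terms contain spacetime derivatives cannot have this property, and we classify the momentum space weights that are compatible with the construction.
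\end{abstract}

\maketitle

\section{Introduction}

The wish to trace gravity and the other interactions back to one geometric object is as old as general relativity \cite{Goenner}. Kaluza-Klein theory and its non-abelian extension \cite{Kaluza,Klein,Kerner} obtain gauge fields from a metric in higher dimensions, at the price of additional scalar fields.

A different line of work keeps the dimension of spacetime and passes to its tangent or cotangent bundle \cite{Miron}. Voicu constructed a tangent bundle connection whose Ricci scalar is dynamically equivalent to the Einstein-Maxwell Lagrangian \cite{Voicu}. There, the metric and the potential remain the fields that are varied. In Finsler gravity one varies a single function on the tangent bundle, and the Einstein equations follow if this function is assumed to be quadratic \cite{PW12,HPV}. Its non-quadratic part can be read as a tower of higher-spin fields, whose non-transverse modes are not removed by the dynamics \cite{Tomasiello}. Recently, Segal obtained the Fronsdal actions from a phase space action that contains a second independent field besides the Hamiltonian \cite{Segal}.

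Our starting point is the work of Pfeifer and Relancio \cite{PR}. They proposed an action for a function $H$ on the cotangent bundle of a four-dimensional spacetime. For suitably related coupling constants, its field equation becomes the Einstein-Maxwell system when one inserts $H=G^{\mu\nu}(p_\mu-eA_\mu)(p_\nu-eA_\nu)$. This result has two limitations. It covers neither non-abelian fields nor charged matter. More importantly, the form of $H$ is an Ansatz. As we show in Section \ref{ssec:need}, every Hamiltonian that is independent of position solves the same equation. The existence of a metric and a vector potential is therefore an input.

In this article, we overcome both limitations. We allow the particle to carry charges $q_a$ and $y_i$, and we construct a local action for an arbitrary function $H(x,p,q,y)$. Under a regularity condition, its field equation holds if and only if $H$ has the \emph{minimally coupled} form
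\begin{align}\label{eq:Hmc}
\Hm=\tfrac12\,G^{\mu\nu}(x)\,\pi_\mu\pi_\nu+y_i\,\phi^i(x)\,,\qquad \pi_\mu=p_\mu-B_\mu(x)-q_aA^a_\mu(x)\,,
\end{align}
and the metric $G$, the $1$-form $B$, the gauge field $A$ and the scalars $\phi$ solve the Euler-Lagrange equations of a prescribed Lagrangian. Without the variables $q,y$ the phase space is the cotangent bundle, and we obtain the Einstein-Maxwell system with no Ansatz. With them, we obtain the Einstein-Yang-Mills-Higgs system. To our knowledge, no equivalence of this kind has been established before.

Several ingredients are borrowed. The phase space is that of Sternberg and Weinstein for Wong's particle \cite{Wong,Sternberg,Weinstein,Montgomery}, enlarged by the variables $y$. Spacetime fields are read off from derivatives of a Hamiltonian in \cite{Maspfuhl,PR}. Spacetime Lagrangians were lifted to the tangent bundle by Pfeifer and Wohlfarth \cite{PW11,PW12}, who treat the lifted matter fields as independent variables and add Lagrange multipliers. Our momentum space measure is modeled on that of Finsler gravity \cite{PW12,HPV}. Finally, Pfeifer and Villase\~nor use regularity on the light cones to reduce the Finsler gravity equation to Ricci flatness \cite{PV}. We use regularity at the tip of the cone to determine the momentum dependence of $H$ itself.

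Section \ref{sec:geom} introduces the phase space and its geometry. In Section \ref{sec:dyn} we define the action and vary it. In Section \ref{sec:sol} we state and prove the main theorem, apply it, and examine which of its ingredients are needed. Section \ref{sec:disc} discusses its scope.

Spacetime has dimension $n\geq2$ and signature $(-,+,\dots,+)$. Greek indices refer to spacetime, $a,b,c$ to the gauge algebra and $i,l$ to the scalar multiplet. A smooth function is called \emph{flat} at a point if its Taylor series vanishes there.

\section{Hamilton geometry for particles with internal charges}\label{sec:geom}

Let $P\to M$ be a principal bundle with compact structure group $K$ of dimension $d$, and let $W$ be a real representation of $K$ of dimension $d'$. We fix invariant inner products and orthonormal bases for the Lie algebra and for $W$. The generators satisfy $[t_a,t_b]=C^c{}_{ab}t_c$. The \emph{phase space} is
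\begin{align}
\cP=(T^*P\times W^*)/K\,.
\end{align}
For trivial $K$ and $W=0$ it is $T^*M$. A chart of $M$ and a local gauge give coordinates $(x^\mu,p_\mu,q_a,y_i)$, and we abbreviate $z=(q,y)$. Under a change of chart, $p$ transforms as a covector. Under a gauge transformation $\gamma(x)\in K$,
\begin{align}\label{eq:gauge}
p_\mu\to p_\mu-\langle q,\gamma^{-1}\partial_\mu\gamma\rangle\,,\qquad q\to q\circ\mathrm{Ad}_{\gamma^{-1}}\,,\qquad y\to y\circ\gamma^{-1}\,.
\end{align}
The non-vanishing \emph{Poisson brackets} of the coordinates are
\begin{align}
\{x^\mu,p_\nu\}=\delta^\mu_\nu\,,\qquad \{q_a,q_b\}=C^c{}_{ab}\,q_c\,,\qquad \{q_a,y_i\}=y_l\,(t_a)^l{}_i\,.
\end{align}
They are gauge invariant. To see this, associate with $p_\mu X^\mu(x)+q_a\epsilon^a(x)$ the operator $-X^\mu\partial_\mu+\epsilon^at_a$ on $W$-valued functions $\psi(x)$. The brackets reproduce the commutators of these operators and their action on $\psi$ in $y_i\psi^i$, while \eqref{eq:gauge} corresponds to conjugation by $\gamma$.

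\subsection{Geometric objects derived from the Hamiltonian}\label{ssec:obj}

Let $H$ be a smooth function on $\cP$ and write $\bar\partial^\mu=\partial/\partial p_\mu$. Wherever $\bar\partial^\mu\bar\partial^\nu H$ is invertible, $H$ determines the following objects.

\begin{itemize}
\item The \emph{velocity}, the \emph{Hamilton metric} and the squared norm of the velocity are
\begin{align}
v^\mu=\bar\partial^\mu H=\{x^\mu,H\}\,,\qquad g^{\mu\nu}=\bar\partial^\mu\bar\partial^\nu H\,,\qquad Q=g_{\mu\nu}v^\mu v^\nu\,,
\end{align}
where $g_{\mu\nu}$ is the inverse of $g^{\mu\nu}$. All three are gauge invariant. Locally, $(x,v,z)$ are coordinates. From now on, all partial derivatives other than $\bar\partial^\mu$ refer to these coordinates, and $\vd_\mu=\partial/\partial v^\mu$.

\item The \emph{Legendre transform} $L(x,v,z)=p_\mu v^\mu-H$ satisfies $\vd_\mu L=p_\mu$ and $\vd_\mu\vd_\nu L=g_{\mu\nu}$. It is a scalar under changes of chart. Under \eqref{eq:gauge} it changes by
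\begin{align}\label{eq:Lgauge}
L\to L-\langle q,\gamma^{-1}\partial_\mu\gamma\rangle\,v^\mu\,.
\end{align}

\item The \emph{osculating fields} are $g_{\mu\nu}$ and
\begin{align}\label{eq:osc}
\hat A^a_\mu=\frac{\partial}{\partial q_a}\vd_\mu L\,,\qquad
\hat B_\mu=p_\mu-g_{\mu\nu}v^\nu-q_a\hat A^a_\mu\,,\qquad
\hat\phi^i=-\frac{\partial L}{\partial y_i}\,.
\end{align}
In general they depend on all of $(x,v,z)$. By \eqref{eq:Lgauge}, $\hat A_\mu\to\gamma\hat A_\mu\gamma^{-1}-(\partial_\mu\gamma)\gamma^{-1}$ and $\hat\phi\to\gamma\hat\phi$, while $\hat B_\mu$ is invariant.

\item The \emph{Berwald coefficients} are obtained from the acceleration,
\begin{align}
\tilde\Gamma^\rho{}_{\mu\nu}=-\tfrac12\,\vd_\mu\vd_\nu\{v^\rho,H\}\,.
\end{align}
They are gauge invariant. Under $x\to x'$ the acceleration acquires the extra term $v^\mu v^\nu\partial_\mu\partial_\nu x'^\rho$, so $\tilde\Gamma$ transforms like a linear connection.

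\item The \emph{horizontal derivative} is
\begin{align}\label{eq:D}
D_\mu=\partial_\mu-\tilde\Gamma^\rho{}_{\mu\nu}v^\nu\vd_\rho+\hat A^a_\mu\,\xi_a\,,\qquad
\xi_a=C^c{}_{ab}\,q_c\frac{\partial}{\partial q_b}+y_l(t_a)^l{}_i\frac{\partial}{\partial y_i}\,.
\end{align}
It acts as $\partial_\mu$ on functions of $x$. On a function linear in $v$, $q$ or $y$, it takes the covariant derivative of the coefficients with respect to $\tilde\Gamma$ and $\hat A$. These properties determine $D_\mu$, which is therefore gauge invariant and transforms as a covector. On $T^*M$ it differs from the canonical horizontal derivative used in \cite{Miron,PR}.

\item The \emph{metric connection} and the \emph{curvatures} are
\begin{align}
\Gamma^\rho{}_{\mu\nu}&=\tfrac12 g^{\rho\sigma}\left(D_\mu g_{\sigma\nu}+D_\nu g_{\sigma\mu}-D_\sigma g_{\mu\nu}\right),\\
\mathcal R^\rho{}_{\sigma\mu\nu}&=D_\mu\Gamma^\rho{}_{\nu\sigma}-D_\nu\Gamma^\rho{}_{\mu\sigma}+\Gamma^\rho{}_{\mu\tau}\Gamma^\tau{}_{\nu\sigma}-\Gamma^\rho{}_{\nu\tau}\Gamma^\tau{}_{\mu\sigma}\,,\qquad \mathcal R=g^{\sigma\nu}\mathcal R^\mu{}_{\sigma\mu\nu}\,,\\
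\hat F_{\mu\nu}&=D_\mu\hat A_\nu-D_\nu\hat A_\mu+[\hat A_\mu,\hat A_\nu]\,,\qquad \hat B_{\mu\nu}=D_\mu\hat B_\nu-D_\nu\hat B_\mu\,.
\end{align}
The \emph{covariant derivative} $\nabla_\mu$ is $D_\mu$ plus the usual terms with $\Gamma$ for spacetime indices and $\hat A$ for gauge indices. Jacobians and gauge transformations depend only on $x$, so $D_\mu$ acts on them as $\partial_\mu$. Hence all these objects transform like their spacetime counterparts.
\end{itemize}

For the Hamiltonian \eqref{eq:Hmc} one has $v^\mu=G^{\mu\nu}\pi_\nu$ and
\begin{align}\label{eq:Lmc}
\Lm=\tfrac12G_{\mu\nu}v^\mu v^\nu+(B_\mu+q_aA^a_\mu)v^\mu-y_i\phi^i\,.
\end{align}
The osculating fields are thus $G,A,B,\phi$. From $\{\pi_\mu,\pi_\nu\}=B_{\mu\nu}+q_aF^a_{\mu\nu}$ and $\{\pi_\mu,y_i\phi^i\}=-y_i\nabla_\mu\phi^i$ one finds Wong's equation with a scalar force,
\begin{align}
\{v^\rho,\Hm\}=-\Gamma^\rho{}_{\mu\nu}[G]\,v^\mu v^\nu+\left(B^\rho{}_\nu+q_aF^{a\rho}{}_\nu\right)v^\nu-y_i\nabla^\rho\phi^i\,.
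\end{align}
Therefore both $\tilde\Gamma$ and $\Gamma$ are the Christoffel symbols $\Gamma[G]$. The curvatures and all covariant derivatives of the fields reduce to the usual ones and depend on $x$ alone.

\subsection{Integration over phase space}

The density $d^nx\,d^np\,dz$ is invariant under changes of chart and gauge, and so is the Gaussian
\begin{align}
\varrho(z)=\exp\left[-\tfrac12\left(|q|^2+|y|^2\right)\right].
\end{align}
On $T^*M$ we have $\varrho=1$. For a smooth weight $w(Q)$, defined for $Q\neq0$, we use the measure
\begin{align}\label{eq:measure}
d\mu_w=\varrho\,w(Q)\,d^nx\,d^np\,dz=\varrho\,w(Q)\,|g|\,d^nx\,d^nv\,dz\,,\qquad |g|=|\det g_{\mu\nu}|\,.
\end{align}
Actions are understood as local variational principles. Variations have compact support in the set where $g^{\mu\nu}$ is invertible and $Q\neq0$, so no convergence over the whole fiber is required.

For $H=\Hm$ and compactly supported $\Theta^\mu(x,v,z)$ we have
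\begin{align}\label{eq:div}
\int d\mu_w\,\nabla_\mu\Theta^\mu=0\,.
\end{align}
Indeed, the $\xi_a$ generate rotations, so they are divergence-free and annihilate $\varrho$. Moreover $D_\mu Q=0$, the coordinate divergence of the vector field $D_\mu$ is $-\Gamma^\sigma{}_{\sigma\mu}$, and $\partial_\mu|G|=2\Gamma^\sigma{}_{\sigma\mu}|G|$. The divergence of $\Theta^\mu D_\mu$ with respect to $d\mu_w$ is thus $D_\mu\Theta^\mu+\Gamma^\sigma{}_{\sigma\mu}\Theta^\mu=\nabla_\mu\Theta^\mu$.

\section{Dynamics for the Hamiltonian - action and field equation}\label{sec:dyn}

The action has two terms. The first will produce the equations on spacetime. The second will fix the dependence of $H$ on the momenta and charges.

\subsection{The two terms of the action}\label{ssec:action}

Let $\cL$ be a covariant Lagrangian for $(G,B,A,\phi)$. By this we mean a smooth function of finitely many scalars, each of which is a complete contraction of $B$, $\phi$, $F$, the Riemann tensor and their covariant derivatives, formed with the metric and with $K$-invariant tensors. We fix one way of writing $\cL$. Its Euler-Lagrange expressions are defined by
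\begin{align}\label{eq:EL}
\delta\int d^nx\sqrt{|G|}\,\cL=\int d^nx\sqrt{|G|}\left(\cE^{\mu\nu}\delta G_{\mu\nu}+I^\mu\delta B_\mu+J^\mu_a\delta A^a_\mu+Y_i\,\delta\phi^i\right),
\end{align}
with $\cE^{\mu\nu}$ symmetric. Replacing every ingredient of $\cL$ by its counterpart from Section \ref{ssec:obj} gives an invariant function $\hat\cL$ on phase space, built from finitely many derivatives of $H$.

For the second term we use the Euler operators $\vartheta_v=v^\mu\vd_\mu$, $\vartheta_q=q_a\,\partial/\partial q_a$ and $\vartheta_y=y_i\,\partial/\partial y_i$. We define
\begin{align}\label{eq:Phi}
\Phi=\Pi(\vartheta_v,\vartheta_q,\vartheta_y)\,L\,,\qquad \Pi(s,j,k)=(u-1)(u-2)+j(j+u-2)\,,\quad u=s+2k\,.
\end{align}
This operator multiplies a monomial of degrees $(s,j,k)$ in $(v,q,y)$ by $\Pi(s,j,k)$. We need two properties of the polynomial $\Pi$.

\begin{itemize}
\item[(a)] \emph{Its zeros with non-negative integer arguments are exactly $(2,0,0)$, $(1,0,0)$, $(1,1,0)$ and $(0,0,1)$, which are the degrees that occur in \eqref{eq:Lmc}.} For $j=0$ the zeros are $u=1,2$. For $j=1$ one has $\Pi=(u-1)^2$. For $j\geq2$ both summands are non-negative, the first is positive if $u=0$, and the second is positive if $u\geq1$.
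\item[(b)] \emph{It is positive for $s\leq-1$, $j\leq0$, $k\leq0$.} In this case $u\leq-1$, so the first summand is positive and the second is non-negative.
\end{itemize}

The shift \eqref{eq:Lgauge} has degrees $(1,1,0)$, so $\Phi$ is gauge invariant by (a). On $T^*M$ the identities $(\vartheta_v-1)L=H$ and $\vartheta_vH=Q$ give simply $\Phi=Q-2H$.

With an arbitrary constant $\lambda\neq0$, the action is
\begin{align}\label{eq:action}
S[H]=S_1+\lambda S_2=\int d^nx\,d^np\,dz\;\frac{\varrho}{|Q|^{n/2}}\left(\hat\cL+\lambda\sqrt{|Q|}\;\Phi^2\right).
\end{align}
It is local, diffeomorphism invariant and gauge invariant, and $H$ is its only dynamical field. The relative factor $\sqrt{|Q|}$ is not a smooth function of the momenta. This will prevent the two terms from compensating each other in the field equation.

\subsection{Variation of the action}\label{ssec:var}

By a partition of unity, it suffices to consider variations $\delta H$ supported in a region where $(x,v,z)$ are coordinates. We may then vary $L$ at fixed $(x,v,z)$, where $\ell:=\delta L=-\delta H$. Writing $\delta S_{1,2}=\int d^nx\,d^nv\,dz\,E_{1,2}\,\ell$, the \emph{field equation} is
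\begin{align}\label{eq:EOM}
E:=E_1+\lambda E_2=0\,.
\end{align}
We need three facts about it.

\begin{itemize}
\item \emph{The structure of $E$ for general $H$.} Apart from the explicit powers of $|Q|$, both integrands are smooth functions of $(v,z)$ and of finitely many derivatives of $L$, as long as $g_{\mu\nu}$ is invertible. Each differentiation of a power of $|Q|$ produces one factor $Q^{-1}$. Hence, for some integer $N\geq2$,
\begin{align}\label{eq:structure}
E_1=\frac{\alpha}{Q^N|Q|^{n/2}}\,,\qquad E_2=\frac{\sqrt{|Q|}\,\beta}{Q^N|Q|^{n/2}}\,,
\end{align}
where $\alpha$ and $\beta$ are smooth functions of the same kind. In particular, they are smooth at $v=0$.

\item \emph{The expression $E_2$ for general $H$.} Put $\omega=\varrho\,|g|\,|Q|^{(1-n)/2}$. We have $\delta g_{\mu\nu}=\vd_\mu\vd_\nu\ell$, $\delta|g|=|g|g^{\mu\nu}\delta g_{\mu\nu}$, $\delta Q=v^\mu v^\nu\delta g_{\mu\nu}$ and $\delta\Phi=\Pi(\vartheta_v,\vartheta_q,\vartheta_y)\ell$. Integration by parts gives
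\begin{align}\label{eq:E2}
E_2=2\,\Pi(-\vartheta_v-n,-\vartheta_q-d,-\vartheta_y-d')\,(\omega\Phi)+\vd_\mu\vd_\nu\left[\omega\,\Phi^2\left(g^{\mu\nu}+\frac{1-n}{2}\,\frac{v^\mu v^\nu}{Q}\right)\right].
\end{align}

\item \emph{The expression $E_1$ at $H=\Hm$.} For later use we treat $S_1=\int d\mu_w\,\hat\cL$ with a general weight. The variation $\ell(x,v,z)$ is arbitrary and need not preserve the form \eqref{eq:Lmc}. From \eqref{eq:osc},
\begin{align}\label{eq:varosc}
\delta g_{\mu\nu}=\vd_\mu\vd_\nu\ell\,,\quad
\delta\hat A^a_\mu=\frac{\partial}{\partial q_a}\vd_\mu\ell\,,\quad
\delta\hat B_\mu=(1-\vartheta_v-\vartheta_q)\vd_\mu\ell\,,\quad
\delta\hat\phi^i=-\frac{\partial\ell}{\partial y_i}\,.
\end{align}
By \eqref{eq:D}, $\delta D_\mu$ contains only derivatives with respect to $v$ and $z$. In $\delta\hat\cL$ it always acts on an unvaried quantity, which depends on $x$ alone. Thus $\delta D_\mu$ drops out, and $\delta\tilde\Gamma$ is never needed. What remains is
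\begin{align}
\delta\Gamma^\rho{}_{\mu\nu}&=\tfrac12G^{\rho\sigma}\left(\nabla_\mu\delta g_{\sigma\nu}+\nabla_\nu\delta g_{\sigma\mu}-\nabla_\sigma\delta g_{\mu\nu}\right),\nonumber\\
\delta\mathcal R^\rho{}_{\sigma\mu\nu}&=\nabla_\mu\delta\Gamma^\rho{}_{\nu\sigma}-\nabla_\nu\delta\Gamma^\rho{}_{\mu\sigma}\,,\qquad
\delta\hat F_{\mu\nu}=\nabla_\mu\delta\hat A_\nu-\nabla_\nu\delta\hat A_\mu\,,\\
\delta(\nabla_\mu T)&=\nabla_\mu\delta T+(\delta\Gamma_\mu+\delta\hat A_\mu)\cdot T\,,\nonumber
\end{align}
where $T$ is any tensor occurring in $\hat\cL$ and the dot is the action on its indices. These are the spacetime formulas. Hence $\delta\hat\cL$ is a sum of iterated covariant derivatives of the variations \eqref{eq:varosc}, with the same $x$-dependent coefficients as in $\delta\cL$. Moving the derivatives onto the coefficients requires only the Leibniz rule, and no derivatives have to be commuted. On the coefficients, $\nabla_\mu$ is the spacetime covariant derivative. Comparison with \eqref{eq:EL} yields
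\begin{align}\label{eq:varL}
\delta\hat\cL+\tfrac12\cL\,G^{\mu\nu}\delta g_{\mu\nu}=\cE^{\mu\nu}\delta g_{\mu\nu}+I^\mu\delta\hat B_\mu+J^\mu_a\delta\hat A^a_\mu+Y_i\,\delta\hat\phi^i+\nabla_\mu\Theta^\mu\,,
\end{align}
with compactly supported $\Theta^\mu$. The last term integrates to zero by \eqref{eq:div}.

The measure varies according to
\begin{align}
\delta(w|g|)=|G|\left[\tfrac12wG^{\mu\nu}+\left(\tfrac12wG^{\mu\nu}+w'v^\mu v^\nu\right)\right]\delta g_{\mu\nu}\,.
\end{align}
The first term supplies the second term on the left of \eqref{eq:varL}. For the round bracket we use
\begin{align}
\vd_\nu\vd_\mu\left(\tfrac12wG^{\mu\nu}+w'v^\mu v^\nu\right)=\vd_\nu\left[v^\nu(\vartheta_v+n+2)w'\right]=(\vartheta_v+n)(\vartheta_v+n+2)\,w'\,.
\end{align}
Inserting \eqref{eq:varosc} and integrating by parts in $v$ and $z$, we arrive at
\begin{align}\label{eq:E1w}
\frac{E_1}{|G|}={}&\varrho\,\cE^{\mu\nu}\vd_\mu\vd_\nu w-I^\mu\vd_\mu\left(1+n+d+\vartheta_v+\vartheta_q\right)(\varrho w)+J^\mu_a\frac{\partial\varrho}{\partial q_a}\vd_\mu w+Y_i\frac{\partial\varrho}{\partial y_i}\,w\nonumber\\
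&+\varrho\,\cL\,(\vartheta_v+n)(\vartheta_v+n+2)\,w'\,.
\end{align}
\end{itemize}

\section{The Einstein-Yang-Mills-Higgs system from the general solution of the field equation}\label{sec:sol}

We call a point of $\cP$ an \emph{apex} of $H$ if $z=0$, $\bar\partial^\mu H=0$ and $\bar\partial^\mu\bar\partial^\nu H$ is non-degenerate and Lorentzian there. For $\Hm$ this is the tip $p=B(x)$ of the light cone. We call $H$ \emph{admissible} if it is smooth on $\cP$, or on an open subset with connected fibers, is real analytic on each fiber, and has an apex over every point of $M$.

This restricts neither the value of $H$ at the apex nor any individual Taylor coefficient of order three or higher. In particular, polynomial Hamiltonians of any degree are admissible as soon as they have an apex. No analyticity in $x$ is assumed.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\cL$ be a covariant Lagrangian and $\lambda\neq0$. An admissible Hamiltonian solves the field equation \eqref{eq:EOM} if and only if it has the form \eqref{eq:Hmc} and its coefficients satisfy}
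\begin{align}\label{eq:ELzero}
\cE^{\mu\nu}=0\,,\qquad I^\mu=0\,,\qquad J^\mu_a=0\,,\qquad Y_i=0\,.
\end{align}
\emph{A solution that is only smooth agrees with such a Hamiltonian to infinite order along every local section of apexes.}
\medskip

We first evaluate the field equation on minimally coupled Hamiltonians. We then show that there are no other solutions.

\subsection{Recovering the field equations on spacetime}\label{ssec:recover}

For $H=\Hm$, property (a) gives $\Phi=0$, and hence $E_2=0$. For $w=|Q|^{-n/2}$ the function $w'$ is homogeneous of degree $-n-2$ in $v$, so the last line of \eqref{eq:E1w} vanishes. With $v_\mu=G_{\mu\nu}v^\nu$ we further have
\begin{align}
\vd_\mu w=-nw\frac{v_\mu}{Q}\,,\qquad \vd_\mu\vd_\nu w=nw\,\frac{(n+2)v_\mu v_\nu-QG_{\mu\nu}}{Q^2}\,,\qquad \vartheta_q\varrho=-|q|^2\varrho\,.
\end{align}
Therefore
\begin{align}\label{eq:reduced}
\frac{Q^2|Q|^{n/2}}{\varrho\,|G|}\,E=n\left[(n+2)\cE^{\mu\nu}-G^{\mu\nu}\cE^\sigma{}_\sigma\right]v_\mu v_\nu+nQ\left[(1+d-|q|^2)I^\mu+q_aJ^\mu_a\right]v_\mu-Q^2\,y_iY_i\,.
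\end{align}
The three terms are polynomials of degrees two, three and four in $v$, so $E$ vanishes if and only if each of them does. The first gives $(n+2)\cE^{\mu\nu}=G^{\mu\nu}\cE^\sigma{}_\sigma$. Its trace implies $\cE^\sigma{}_\sigma=0$, and thus $\cE^{\mu\nu}=0$. The parts of the second term that are even and odd in $q$ give $I^\mu=0$ and $J^\mu_a=0$. The third gives $Y_i=0$. Hence $\Hm$ solves \eqref{eq:EOM} if and only if \eqref{eq:ELzero} holds.

As a check, take $n=4$ and $\cL=R$. The right-hand side of \eqref{eq:reduced} is then $4(2RQ-6R_{\mu\nu}v^\mu v^\nu)$. Up to a factor, this is the vacuum expression of Finsler gravity evaluated on a metric \cite{PW12,HPV}.

\subsection{Minimal coupling as a consequence of the field equation}\label{ssec:rigid}

Now let $H$ be any smooth solution with an apex. Near the apex, $(x,v,z)$ are coordinates, and the nearby apexes form the section $v=z=0$. We fix $x$ and set
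\begin{align}
G_{\mu\nu}=g_{\mu\nu}(x,0,0)\,,\qquad Q_0=G_{\mu\nu}v^\mu v^\nu\,,\qquad \sigma_t(v,z)=(tv,t^3z)\,,\quad t\to0^+\,.
\end{align}
A monomial of degrees $(s,j,k)$ has weight $s+3j+3k$ under $\sigma_t$. A smooth function $f(v,z)$ is either flat at the origin, or
\begin{align}
f\circ\sigma_t=t^m\left(f_m+O(t)\right)
\end{align}
with a non-zero polynomial $f_m$ of weight $m$. Such expansions may be differentiated in $v$ and $z$. For example, $Q\circ\sigma_t=t^2(Q_0+O(t))$, and powers of $|Q|$ have corresponding expansions on the set $Q_0\neq0$. The argument has three steps, and it uses the field equation only for timelike velocities, $Q<0$.

\medskip
\noindent\emph{Step 1: $\alpha$ and $\beta$ are flat.} By \eqref{eq:structure}, the field equation reads
\begin{align}\label{eq:split}
\alpha+\lambda\sqrt{|Q|}\,\beta=0\,.
\end{align}
Suppose that $\beta$ is not flat and has the leading part $\beta_m$. On the open set $Q_0<0$, Eq.~\eqref{eq:split} gives
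\begin{align}
\lim_{t\to0^+}t^{-m-1}\,\alpha\circ\sigma_t=-\lambda\sqrt{-Q_0}\,\beta_m\,.
\end{align}
The Taylor terms of $\alpha$ of weight at most $m$ must then vanish, and the limit is the polynomial $\alpha_{m+1}$. Squaring gives
\begin{align}
\alpha_{m+1}^2+\lambda^2Q_0\,\beta_m^2=0\,.
\end{align}
This polynomial identity holds on an open set, and hence everywhere. It fails at any point with $Q_0>0$ and $\beta_m\neq0$. Thus $\beta$ is flat. By \eqref{eq:split}, $\alpha\circ\sigma_t$ then decays faster than every power of $t$ on the set $Q_0<0$, so $\alpha$ is flat as well.

\medskip
\noindent\emph{Step 2: $\Phi$ is flat.} Since $\beta$ is flat, $E_2\circ\sigma_t$ decays faster than every power of $t$ on the set $Q_0\neq0$. Suppose that $\Phi$ is not flat and has the leading part $\Phi_m$. The Euler operators commute with $\sigma_t$, and each $\vd_\mu$ lowers the power of $t$ by one. Moreover,
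\begin{align}
\omega\circ\sigma_t=t^{1-n}\left(\omega_0+O(t)\right),\qquad \omega_0=|G|\,|Q_0|^{(1-n)/2}\,.
\end{align}
The first term of \eqref{eq:E2} is therefore $O(t^{m+1-n})$, and the second is $O(t^{2m-1-n})$. There are three cases.

\begin{itemize}
\item For $m=0$, $\Phi_0$ is a non-zero constant and the second term dominates. We compute
\begin{align}
\vd_\nu\vd_\mu\left[\omega_0\left(G^{\mu\nu}+\frac{1-n}{2}\frac{v^\mu v^\nu}{Q_0}\right)\right]=\vd_\nu\left[(1-n)\frac{\omega_0v^\nu}{Q_0}\right]=(n-1)\frac{\omega_0}{Q_0}\,,
\end{align}
using that $\omega_0/Q_0$ is homogeneous of degree $-n-1$. Hence $t^{n+1}E_2\circ\sigma_t\to(n-1)\Phi_0^2\,\omega_0/Q_0\neq0$, which is a contradiction.

\item The values $m=1,2$ do not occur. The only monomials of these weights are $v^\mu$ and $v^\mu v^\nu$, and by (a) they are absent from the Taylor series of $\Phi$.

\item For $m\geq3$ we have $2m-1-n>m+1-n$, so the first term dominates. Decompose $\Phi_m=\sum\Phi_{sjk}$ by degrees in $(v,q,y)$. Since $\omega_0\Phi_{sjk}$ has degree $s+1-n$ in $v$,
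\begin{align}
\lim_{t\to0^+}t^{n-1-m}\,E_2\circ\sigma_t=2\,\omega_0\sum_{s+3j+3k=m}\Pi(-s-1,-j-d,-k-d')\,\Phi_{sjk}\,.
\end{align}
All coefficients are positive by (b), and polynomials of different degrees are linearly independent. The limit does not vanish identically, which is again a contradiction.
\end{itemize}

\noindent\emph{Step 3: the solution.} Since $\Phi$ is flat, property (a) shows that the Taylor series of $L$ contains only the four types of monomials in \eqref{eq:Lmc}. This holds for each $x$. Thus $L-\Lm$ is flat on the section $v=z=0$, where the coefficients of $\Lm$ are the restrictions of the osculating fields to this section. They are smooth in $x$. All $x$-derivatives of $L-\Lm$ are flat there too.

The function $\alpha$ depends smoothly on finitely many derivatives of $L$, so $\alpha[L]-\alpha[\Lm]$ is flat. By Step 1, $\alpha[\Lm]$ is therefore flat. But $\alpha[\Lm]$ equals $\varrho|G|Q_0^{N-2}$ times the polynomial on the right of \eqref{eq:reduced}. This polynomial must vanish, which gives \eqref{eq:ELzero}.

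The Taylor series of $H$ at the apex is determined by that of $L$, so $H-\Hm$ is flat along the section. This proves the statement about smooth solutions. If $H$ is analytic on connected fibers, it follows that $H=\Hm$ on each fiber. The coefficients are globally defined, because they are the osculating fields of $H$. Together with Section \ref{ssec:recover}, this proves the theorem. \hfill$\square$

\subsection{The Einstein-Maxwell and Einstein-Yang-Mills-Higgs equations}

First consider the setting of \cite{PR}, that is, $\cP=T^*M$ and $n=4$. For the Einstein-Maxwell Lagrangian, the action \eqref{eq:action} reads
\begin{align}\label{eq:actEM}
S[H]=\int\frac{d^4x\,d^4p}{Q^2}\left[\frac{\mathcal R-2\Lambda}{2\kappa}-\frac{1}{4e^2}\hat B_{\mu\nu}\hat B^{\mu\nu}+\lambda\sqrt{|Q|}\,(Q-2H)^2\right].
\end{align}
By the theorem, its admissible solutions are exactly the Hamiltonians $\frac12G^{\mu\nu}(p_\mu-B_\mu)(p_\nu-B_\nu)$ for which the metric $G$ and the potential $B/e$ solve the Einstein-Maxwell equations with cosmological constant $\Lambda$. No relation between $\kappa$, $e$, $\Lambda$ and $\lambda$ is needed.

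For general $K$ and $W$, let $U$ be an invariant polynomial on $W$ and choose
\begin{align}
\cL=\frac{R-2\Lambda}{2\kappa}-\frac14F^a_{\mu\nu}F_a^{\mu\nu}-\frac12\nabla_\mu\phi\cdot\nabla^\mu\phi-U(\phi)+B_\mu B^\mu\,.
\end{align}
The gauge couplings are contained in the inner product on the Lie algebra. The last term gives $I^\mu=2B^\mu$ and so sets $B=0$. For admissible $H$, the single scalar equation \eqref{eq:EOM} is then equivalent to
\begin{align}
H&=\tfrac12G^{\mu\nu}(p_\mu-q_aA^a_\mu)(p_\nu-q_bA^b_\nu)+y_i\phi^i\,,\\
R^{\mu\nu}-\tfrac12RG^{\mu\nu}+\Lambda G^{\mu\nu}&=\kappa\left[F_a^{\mu\sigma}F^{a\nu}{}_\sigma+\nabla^\mu\phi\cdot\nabla^\nu\phi-G^{\mu\nu}\left(\tfrac14F^a_{\rho\sigma}F_a^{\rho\sigma}+\tfrac12\nabla_\sigma\phi\cdot\nabla^\sigma\phi+U\right)\right],\\
\nabla_\mu F_a^{\mu\nu}&=(t_a\phi)\cdot\nabla^\nu\phi\,,\qquad\qquad \nabla_\mu\nabla^\mu\phi^i=\frac{\partial U}{\partial\phi^i}\,.
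\end{align}
For $n=4$, $K=SU(3)\times SU(2)\times U(1)$ and $W$ the Higgs doublet with its usual potential, this is the bosonic sector of the standard model coupled to gravity. No further spacetime field appears.

\subsection{Which ingredients are needed}\label{ssec:need}

\begin{itemize}
\item \emph{A term without spacetime derivatives.} Consider any Lagrangian density on $T^*\mathbb R^n$ that has no explicit $x$-dependence and vanishes whenever $H$ is independent of $x$. Vary it at such an $H$. Terms in which $\delta H$ carries an $x$-derivative have $x$-independent coefficients and integrate to zero. The remaining terms have vanishing coefficients, because the density is zero for all $x$-independent Hamiltonians. Thus every $H(p)$ is a solution.

The action of \cite{PR} is of this type, since its curvature and its horizontal derivatives of $H$ vanish for $H=H(p)$. For example, the admissible Hamiltonian $\eta^{\mu\nu}p_\mu p_\nu+p_0^3$ solves its field equation wherever that equation is defined. The Ansatz in \cite{PR} therefore cannot be dropped without changing the action.

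\item \emph{The apex.} Let $H(p)$ be positively homogeneous of degree two on an open cone, with non-degenerate Hessian. Then $Q=2H$, so $E_2=0$. For the action \eqref{eq:actEM} with $\Lambda=0$, the previous argument gives $E_1=0$. These Finsler-type Hamiltonians are thus solutions on their cones. Unless they are quadratic, they do not extend smoothly to $p=0$. The theorem would be false without the assumption of an apex.

\item \emph{The weight.} Let $n\geq3$, and replace $|Q|^{-n/2}$ in $S_1$ by a smooth function $w(Q)$ on $Q<0$. Then the field equation for $\Hm$ is equivalent to \eqref{eq:ELzero}, for all $M$ and $\cL$, if and only if
\begin{align}\label{eq:weights}
w=c_2|Q|^{-n/2}+c_1|Q|^{1-n/2}+c_0\,,\qquad c_2\neq0\,.
\end{align}
To see the necessity, take $\cL=R-2\Lambda$ with $\Lambda>0$. De Sitter space solves \eqref{eq:ELzero} and has $\cL=4\Lambda/(n-2)\neq0$. Equation \eqref{eq:E1w} then requires $(\vartheta_v+n)(\vartheta_v+n+2)w'=0$, where $\vartheta_v=2Q\,d/dQ$. The general solution is \eqref{eq:weights} with arbitrary constants. If $c_2=0$, then $G^{\mu\nu}\vd_\mu\vd_\nu w=0$, and Minkowski space would be a solution although $\Lambda\neq0$.

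Conversely, let $c_2\neq0$. As in Section \ref{ssec:recover}, the parts of \eqref{eq:E1w} that are homogeneous in $v$ of degrees $-n-2$, $-n-1$ and $-n$ give, in this order, $\cE^{\mu\nu}=0$, $I^\mu=J^\mu_a=0$ and $Y_i=0$.
\end{itemize}

\section{Discussion}\label{sec:disc}

We have constructed a local action, \eqref{eq:action}, for one scalar function on phase space, and we have determined all of its admissible solutions. They correspond one-to-one to the solutions of a prescribed theory of gravity, gauge fields and scalars on spacetime. This extends the result of Pfeifer and Relancio from the Einstein-Maxwell system to any compact gauge group, charged scalar matter, a cosmological constant, higher-derivative interactions and any dimension. It also turns their reduction into an equivalence. The quadratic dispersion relation and the minimal coupling prescription now follow from the same equation as the Einstein equations.

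The theorem bears on two questions raised in \cite{PR}. The first is whether their action is the only one that reproduces the Einstein-Maxwell system. It is not, and \eqref{eq:weights} lists the possible weights within our construction. The second concerns the higher-spin coefficients of a general polynomial Hamiltonian. For the action \eqref{eq:action}, they vanish in every solution with an apex.

The result has clear limits. The Lagrangian $\cL$ and the gauge group are inputs, and the scalar $\Phi$ was designed to select the desired field content. Since every covariant $\cL$ can be treated, the existence of a single scalar equation on phase space does not by itself constrain the interactions on spacetime. For Hamiltonians that are smooth but not analytic in the fibers, we determined the full Taylor series at the apex, but we did not exclude a flat remainder. The action defines a local variational principle and is not a convergent integral. Finally, fermions are not included.

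Two problems suggest themselves. One is to find a principle, such as a larger symmetry of phase space, that restricts $\cL$. The other is to replace $\Phi$ by a scalar whose zeros are deformed dispersion relations, and to ask whether the argument of Section \ref{ssec:rigid} then yields consistent field equations for their coefficients.

\end{document}
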